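\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\sI}{\mathsf I}\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}\newcommand{\sM}{\mathsf M}

\begin{document}

\title{Generic tensor network states and minimal cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement entropy of a region in a tensor network state is at most
proportional to the minimal number of bonds that must be cut to isolate it.
Evenbly and Vidal argued from numerical evidence that this scaling is attained
when the network consists of copies of the same generic tensors. We prove this
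for every bond dimension $\chi\ge2$, every spatial dimension $D$, every R\'enyi
entropy and regions of arbitrary shape. The proof covers the binary scale
invariant MERA, the branching MERA with branching ratio $b\le2^{D-1}$, and MPS
and PEPS with physical dimension at least $2^D$. The excluded tensors lie in the
zero set of one polynomial, which depends neither on the region nor on the
system size. In the (branching) MERA, the entropy of any region $A$ equals
$\sum_{x\in A,\,y\notin A}|x-y|^{\log_2b-2D}$ up to constant factors. In
particular, a block of side $L$ has entropy of order $\log L$ in a generic
one-dimensional MERA, and of order $L^{D-1}\log L$ in a generic branching MERA
with $b=2^{D-1}$. Even approximating these states by an MPS or a PEPS requires a
bond dimension that grows as a power of the system size.
\end{abstract}

\maketitle

\section{Introduction}

A tensor network ansatz is usually chosen by matching its entanglement to that
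of the state it should describe. Matrix product states (MPS) \cite{FNW} and
projected entangled pair states (PEPS) \cite{VC} are matched to a boundary law.
The multi-scale entanglement renormalization ansatz (MERA) \cite{Vidal} is
matched to the logarithmic entropy of critical chains, and the branching MERA
\cite{EVbranch} to the $L^{D-1}\log L$ entropy of systems with a Fermi surface.

Building on work by Swingle \cite{Swingle}, Evenbly and Vidal \cite{EV} traced
these scalings to a single geometric rule. Let $n(A)$ be the least number of
indices that must be cut to separate a region $A$ from its complement $B$. If
the indices have dimension $\chi$, the entropy obeys $S(A)\le n(A)\log\chi$. The
rule is that, for a \emph{homogeneous} network with \emph{generic} tensors and
\emph{fixed} $\chi$,
\begin{equation}
S(A)\approx n(A).\label{eq:rule}
\end{equation}
The upper bound follows by counting dimensions. For the lower bound,
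Ref.~\onlinecite{EV} relies on numerical evidence. For the branching MERA,
Ref.~\onlinecite{EVscaling} proves upper bounds, checks their saturation
numerically for free fermions, and states the expectation that saturation is
generic.

The closest lower bounds concern other regimes. Hastings \cite{HastingsMERA}
bounded the expected entropy of an interval in a one-dimensional MERA, and
Hayden et al.\ \cite{Hayden} derived the minimal cut formula on general graphs.
Both works use independent random tensors of large bond dimension. For identical
tensors, the Schmidt rank approaches $\chi^{n(A)}$ when $\chi\to\infty$ on a
fixed graph \cite{HastingsFlow}, although exact equality can fail
\cite{Cui,GLW}. At fixed $\chi$, Rolandi and Wilming \cite{RW} proved that
regularly spaced subsets of a homogeneous MPS have extensive R\'enyi entropies,
and asked about PEPS. Small bond dimension is a delicate regime, since other
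random networks are predicted to lose the minimal cut scaling there
\cite{Vasseur}.

In this paper we prove Eq.~\eqref{eq:rule} in the setting in which it was
proposed, down to $\chi=2$. We also strengthen it in two ways. One constant
serves for all regions, including disconnected and fractal ones, and the bound
holds for the min-entropy, the smallest of the R\'enyi entropies.

The main obstacle is that a layer of the MERA can remove as much entanglement as
it can create, and a homogeneous network offers no independent randomness to
average over. We look instead for finite pieces of the network whose output is
entangled \emph{for every input}. The contributions of such pieces add up, and
one solvable example shows that a piece has this property generically. A
geometric argument then places enough pieces along the boundary of an arbitrary
region.

Section~\ref{sec:geometry} defines the networks. Section~\ref{sec:law} states
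the results and develops the tools. Section~\ref{sec:peps} treats MPS and PEPS.
Section~\ref{sec:mera} proves the result for $b<2^{D-1}$, which includes the
ordinary MERA in $D>1$. Section~\ref{sec:log} treats $b=2^{D-1}$, which includes
the ordinary MERA in $D=1$. Section~\ref{sec:discussion} discusses consequences
and limitations.

\section{Geometry of homogeneous tensor networks}\label{sec:geometry}

All lattices are periodic and hypercubic, with unit vectors $e_1,\dots,e_D$.
Distances are taken in the maximum norm, and $Q(x,r)$ is the cube of radius $r$
about $x$. A \emph{line} is always parallel to a coordinate axis. We regard $A$
and $B$ as two colours of the sites. An edge with differently coloured ends is a
\emph{boundary edge}, and $|\partial A|$ is the number of these.

Logarithms are in base two. The R\'enyi entropies $S_\alpha(A)$ of the reduced
density matrix $\rho_A$ decrease from $S_0=\log\operatorname{rank}\rho_A$,
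through the von Neumann entropy $S_1$, to $S_\infty=-\log\|\rho_A\|$.

\subsection{Physical geometry}

A homogeneous MPS ($D=1$) or PEPS ($D>1$) has the same tensor on each site. This
tensor has one physical index of dimension $d$ and $2D$ bond indices of
dimension $\chi$. The bonds are contracted along the lattice edges and the
resulting vector is normalized.

\subsection{Holographic geometry}

We use the binary scheme of Ref.~\onlinecite{EVscaling}, read as a circuit that
runs from long to short length scales. We call its tensors \emph{gates} and its
indices \emph{wires}. Every wire has dimension $\chi$. There are two kinds of
gate, an isometry and a unitary disentangler,
\[
w:(\mathbb C^\chi)^{\otimes b}\to(\mathbb C^\chi)^{\otimes2^D},\qquad
u:(\mathbb C^\chi)^{\otimes2^D}\to(\mathbb C^\chi)^{\otimes2^D}.
\]
Scale $z=0,\dots,T$ consists of $b^z$ copies, or \emph{branches}, of the lattice
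$\cL_z=(\mathbb Z/2^{T-z}\mathbb Z)^D$. Each branch at scale $z-1$ has its own
$b$ branches above it at scale $z$. Layer $z$ first applies $w$, for each
$j\in\cL_z$, to site $j$ of these $b$ branches, producing the cell
$2j+\{0,1\}^D$ of the branch below. It then applies $u$ to every cell
$2j+\{-1,0\}^D$. The top tensor is an arbitrary unit vector on the wires of
scale $T$, and $\cL_0$ is the physical lattice. For $b=1$ this is the scale
invariant MERA. Physical wires may be cut when computing $n(A)$.

The \emph{shadow} of a wire or gate on a lower scale is the set of sites there
that it can reach through the circuit. Shadows are cubes. The shadow of site $j$
of scale $z+i$ on scale $z$ is
\begin{equation}
C_i(j)=2^ij+[\,1-2^i,\;2^{i+1}-2\,]^D.\label{eq:shadow}
\end{equation}
For $i\ge1$ this is also the shadow of the gate $w$ at $j$, and it contains the
shadow of the gate $u$ on $2j+\{-1,0\}^D$.

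\subsection{Generic tensors}

We call a property \emph{generic} if it holds outside the zero set of a
polynomial in the tensor entries that does not vanish identically on the
parameter space. For MPS and PEPS the parameter space is a vector space. For the
MERA it is the manifold of pairs $(u,w)$ with $u$ unitary and $w$ isometric.
Both are connected real analytic manifolds. A generic property therefore holds
on an open dense set of full (Lebesgue or Haar) measure, and the conjunction of
finitely many generic properties is generic.

\section{Entanglement entropy and minimal cuts}\label{sec:law}

\subsection{Two-sided boundary laws}

\begin{theorem}\label{thm:peps}
Let $D\ge1$, $\chi\ge2$ and $d\ge2^D$. For a generic MPS or PEPS tensor there is
$c>0$ with the following property. On every torus of side at least $L_0(\chi)$
on which the state is nonzero, for every region $A$ and every
$\alpha\in[0,\infty]$,
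\[
c\,|\partial A|\le S_\alpha(A)\le|\partial A|\log\chi .
\]
\end{theorem}

\begin{theorem}\label{thm:mera}
Let $D\ge1$, $\chi\ge2$ and $1\le b\le2^{D-1}$. For generic $(u,w)$ there is
$c>0$ such that, for every $T\ge5$, every top tensor, every region
$A\subset\cL_0$ and every $\alpha\in[0,\infty]$,
\begin{equation}
c\,n(A)\le S_\alpha(A)\le n(A)\log\chi .\label{eq:main}
\end{equation}
Up to factors that depend only on $D$ and $b$, the minimal cut $n(A)$ equals
\begin{equation}
P(A)=\sum_{x\in A,\;y\in B}|x-y|^{-\kappa},\qquad\kappa=2D-\log b .
\end{equation}
\end{theorem}

The upper bounds on $S_\alpha$ are the usual rank bounds. It suffices to prove
the lower bounds for $S_\infty$.

\subsection{Entangling blocks}

Consider an isometry $V$ from an input system $\sI$ to three output systems
$\sL,\sR,\sM$. We call $V$ \emph{entangling} if $\tr_{\sM}(V\rho V^\dagger)$ is
entangled between $\sL$ and $\sR$ for every input density matrix $\rho$.

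To add up the effects of many such isometries, let $\cA,\cB$ be disjoint sets of
wires with joint reduced state $\rho$, and define
\begin{equation}
\cE(\cA:\cB)=-\log\inf_{O>0}\,h(O)\tr(\rho\,O^{-1}).
\end{equation}
Here $h(O)$ is the largest expectation value of $O$ in a product state of $\cA$
and $\cB$. The definition is modelled on Alberti's formula for the fidelity
\cite{Alberti}. Parts (c) and (d) below parallel known properties of the
relative entropy of entanglement \cite{HHHO,Piani}. The proof of (d) uses the
argument of Harrow and Montanaro for separable operators \cite{HM}; see
Ref.~\onlinecite{LW} for related bounds on tensor powers.

\begin{lemma}\label{lem:E}
\emph{(a)} $\cE\ge0$. If $\rho$ is pure, then $\cE(\cA:\cB)\le S_\infty(\cA)$.

\emph{(b)} $\cE$ does not decrease when a further wire is added to $\cA$ or
$\cB$, or when an isometry is applied within $\cA$ or within $\cB$.

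\emph{(c)} Removing a wire of dimension $\chi$ lowers $\cE$ by at most
$2\log\chi$.

\emph{(d)} For each entangling $V$ there is $\gamma(V)>0$ with the following
property. If $V$ is applied to a system $\sI$ disjoint from $\cA\cB$, in any
joint state, then $\cE(\cA\sL:\cB\sR)\ge\cE(\cA:\cB)+\gamma(V)$.
\end{lemma}

\begin{proof}
(a) The choice $O=1$ gives $\cE\ge0$. If $\rho=\ket\psi\bra\psi$ and $\phi$ is a
unit product vector, then
$|\langle\phi|\psi\rangle|^2\le\bra\phi O\ket\phi\bra\psi O^{-1}\ket\psi$. The
maximum of the left side over $\phi$ is $2^{-S_\infty(\cA)}$.

(b) For an added wire use $O\otimes1$, which has the same $h$. An isometry
amounts to adding wires in a fixed state and applying a local unitary, which
leaves $\cE$ unchanged.

(c) Let $O'$ be the partial trace of $O$ over the wire. Then
$h(O')\le\chi h(O)$. Averaging $O$ over conjugation by the $\chi^2$ generalized
Pauli operators of the wire gives $O'\otimes1/\chi$. One of the terms is
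$O/\chi^2$, so $O\le\chi\,O'\otimes1$ and hence
$(O')^{-1}\otimes1\le\chi\,O^{-1}$.

(d) The possible outputs on $\sL\sR$ form a compact convex set disjoint from the
separable states. So there is a Hermitian $W$ whose expectation value is at most
$0$ in separable states and at least $1$ in all outputs, that is,
$V^\dagger WV\ge1$. Put $O_0=1+\epsilon W$, so that $h(O_0)\le1$. Every
Hermitian operator close enough to the identity is separable \cite{ZHSL}. For
small $\epsilon>0$ we thus have $O_0=\sum_iF_i\otimes G_i>0$ with
$F_i,G_i\ge0$, and
\[
V^\dagger O_0^{-1}V\le1-\epsilon+2\epsilon^2\|W\|^2\le1-\epsilon/2
\equiv2^{-\gamma}.
\]
Take $O>0$ on $\cA\cB$, and unit vectors $\xi$ on $\cA\sL$ and $\eta$ on
$\cB\sR$. The operators $\xi_i=\tr_{\sL}(F_i\ket\xi\bra\xi)$ and
$\eta_i=\tr_{\sR}(G_i\ket\eta\bra\eta)$ are positive, so
\[
\bra{\xi\eta}O\otimes O_0\ket{\xi\eta}=\sum_i\tr[O(\xi_i\otimes\eta_i)]
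\le h(O)\sum_i\tr\xi_i\,\tr\eta_i\le h(O)h(O_0).
\]
Hence $h(O\otimes O_0)\le h(O)$. The expectation value of
$O^{-1}\otimes O_0^{-1}$ after $V$ is applied is at most
$2^{-\gamma}\tr(\rho\,O^{-1})$.
\end{proof}

\subsection{From one example to generic tensors}

The next lemma reduces the entangling property to a condition on Schmidt ranks.
Its second case rests on the rank criterion of Ref.~\onlinecite{HSTT}.

\begin{lemma}\label{lem:rank}
The isometry $V$ is entangling in each of the following cases.

\emph{(i)} $\sM$ is trivial and $Vv$ has Schmidt rank greater than $1$ for every
$v\ne0$.

\emph{(ii)} For every $v\ne0$, the Schmidt rank of $Vv$ between $\sL$ and
$\sR\sM$ is greater than $\dim\sI\cdot\dim\sM$.
\end{lemma}

\begin{proof}
The range of a separable state has a basis of product vectors. This gives (i).
It also shows that separable states satisfy
$\operatorname{rank}\rho_{\sL}\le\operatorname{rank}\rho_{\sL\sR}$. Every output
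has $\operatorname{rank}\rho_{\sL\sR}\le\dim\sI\cdot\dim\sM$, whereas
$\operatorname{rank}\rho_{\sL}$ is at least the Schmidt rank of $Vv$ for any $v$
in the range of the input. This gives (ii).
\end{proof}

Such conditions need to be checked at only one point of the parameter space. The
same principle has been used to prove generic injectivity of MPS and PEPS
\cite{Cadarso,JC}.

\begin{lemma}\label{lem:generic}
Let $K$ be a linear map into a bipartite space, depending polynomially on the
tensor entries. Suppose that, for one admissible choice of tensors, $Kv$ has
Schmidt rank greater than $r$ for every $v\neq0$. Then this holds generically.
\end{lemma}

\begin{proof}
Let the entries range over all complex values. The vanishing of all minors of
$Kv$ of order $r+1$ defines an algebraic subset of the product of this affine
space with the projective space of inputs. Its projection to the affine space is
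algebraic, by the main theorem of elimination theory \cite{Shafarevich}. The
projection misses the given tensors, so some polynomial vanishes on it but not
at those tensors.
\end{proof}

Different blocks may use different examples, provided that only finitely many
blocks occur. Our examples involve $\omega=e^{2\pi i/\chi}$ and the operators
$X\ket s=\ket{s+1}$ and $Z\ket s=\omega^s\ket s$, with labels modulo $\chi$.

\section{Entanglement entropy in the physical geometry}\label{sec:peps}

\subsection{An example in one dimension}

Take the MPS with $d=2$ and matrices $\Theta^0=X$ and $\Theta^1=\ket0\bra1X$.
Consider $2m+2$ sites with amplitudes
$\tr(\Xi\,\Theta^{s_1}\cdots\Theta^{s_{2m+2}})$. We claim that, for a suitable
$m=m(\chi)$ and every matrix $\Xi\ne0$, this vector has Schmidt rank at least
two across any partition that separates the two middle sites.

Contracting $m$ consecutive sites with covectors $\bra0+t_i\bra1$ gives the
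matrix
\[
(1+t_1\ket0\bra1)(1+t_2\ket1\bra2)\cdots(1+t_m\ket{m-1}\bra m)\,X^m .
\]
Iterated commutators of factors of this kind give all elementary matrices
$1+t\ket s\bra{s'}$ with $s\ne s'$. By Gaussian elimination, every element of
$SL_\chi(\mathbb C)$ is a product of a bounded number of elementary matrices. So
if $m$ is a large enough multiple of $\chi$, every element of
$SL_\chi(\mathbb C)$ arises from some choice of the $t_i$.

Let $f(Y)$ be the determinant of the $2\times2$ matrix
$\tr(Y\Theta^s\Theta^{s'})$. If the claim failed for $\Xi$, contracting the
outer sites would give $f(g\,\Xi\,g')=0$ for all $g,g'\in SL_\chi(\mathbb C)$.
By homogeneity and continuity this would hold for all matrices $g,g'$, so $f$
would vanish on every matrix of rank one. But for $Y=\sum_s\ket s\bra0$ the
$2\times2$ matrix is
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. This proves the
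claim.

\subsection{Proof of Theorem \ref{thm:peps}}

Surround a boundary edge by a cube of side $2m+2$, placed so that the edge is in
the middle of its line. Let $K$ be the map from the bonds that leave the cube to
the physical indices inside it.

As an example, use a subspace $(\mathbb C^2)^{\otimes D}\subset\mathbb C^d$ and
run an independent copy of the above MPS along every line. Then $K$ is a tensor
product of injective maps, one for each line. Suppose that $Kv\neq0$ were a
product between $A$ and $B$. Projecting the qubits of all other lines onto
suitable basis states would leave a nonzero product vector in the range of the
map for the line through the edge. This contradicts the claim.

There are finitely many colourings of the cube. By Lemmas~\ref{lem:generic} and
\ref{lem:rank}(i), for a generic tensor the inclusion of the range of $K$ into
the physical space of the cube is entangling in every case, with a common
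$\gamma>0$. A greedy selection gives at least $c'|\partial A|$ disjoint cubes,
with $c'=c'(D,\chi)>0$. The state is the image of some unit vector under the
corresponding inclusions. Applying Lemma~\ref{lem:E}(d) to each of them, and
then (b) and (a), gives $S_\infty(A)\ge\gamma c'|\partial A|$. \qed

\section{Entanglement entropy in the holographic geometry}\label{sec:mera}

From now on, $C$ denotes constants that depend only on $D$ and $b$.

\subsection{The minimal cut as a sum over scales}

Let $\Delta(y)$ be the number of sites $x\in\cL_0$ such that $x$ and $x+y$ have
different colours. It satisfies $\Delta(y+y')\le\Delta(y)+\Delta(y')$. Define
\begin{equation}
q_z=2^{-z}\sum_{\mu=1}^D\Delta(2^ze_\mu),\qquad
\Gamma(A)=\sum_{z\ge0}\theta^zq_z,\qquad\theta=b/2^{D-1}\le1 .
\end{equation}
Then $|\partial A|=q_0\ge q_1\ge\cdots$, and $q_z=0$ for $z\ge T$.

We coarse-grain the region by sampling. Choose $t\in\cL_0$ uniformly at random,
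and give $j\in\cL_z$ the colour $\sigma_z(j)$ of the physical site
$2^zj+(t\bmod2^z)$. All branches are coloured alike. Note that
\begin{equation}
\sigma_{z+i}(j)=\sigma_z(2^ij+\tau)\quad
\text{for some $\tau\in[0,2^i)^D$ independent of $j$.}\label{eq:sample}
\end{equation}
Let $N_z$ count the pairs $(j,\mu)$ with $\sigma_z(j)\ne\sigma_z(j+e_\mu)$.
Averaging over $t$ gives
\begin{equation}
b^z\,\mathbb E N_z=\theta^zq_z .\label{eq:mean}
\end{equation}

\begin{lemma}\label{lem:cut}
$n(A)\le C\,\Gamma(A)$ and $C^{-1}\Gamma(A)\le P(A)\le C\,\Gamma(A)$.
\end{lemma}

\begin{proof}
In layer $z$, give the gate $w$ at $j$ the colour $\sigma_z(j)$, and the gate
$u$ on $2j+\{-1,0\}^D$ the colour $\sigma_{z-1}(2j)$. Give the top tensor the
colour of the single site of $\cL_T$. Cut all wires whose ends differ in colour.
By Eq.~\eqref{eq:sample}, a wire that leaves a gate of layer $z$ at site $x$ is
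cut only if $\sigma_{z-1}$ is not constant on $Q(x,1)$. Hence
$n(A)\le C\sum_zb^zN_z$, and we average over $t$.

Next, $P(A)=\frac12\sum_{y\ne0}\Delta(y)|y|^{-\kappa}$. If $2^z\le|y|<2^{z+1}$,
the binary expansion of the coordinates of $y$ gives
$\Delta(y)\le\sum_{i\le z}2^iq_i$. Such $y$ contribute at most
$C(\theta/2)^z\sum_{i\le z}2^iq_i$ in total, and summing over $z$ gives
$P\le C\Gamma$. Conversely, for $z<T$, average
$\Delta(2^ze_\mu)\le\Delta(y)+\Delta(2^ze_\mu-y)$ over $y\in[0,2^z)^D$. This
gives $\theta^zq_z\le2D\,2^{-z\kappa}\sum_{|y|\le2^z}\Delta(y)$, and summing
over $z$ gives $\Gamma\le CP$.
\end{proof}

It remains to show that, generically,
\begin{equation}
S_\infty(A)\ge c\,\Gamma(A).\label{eq:goal}
\end{equation}
Indeed, Eq.~\eqref{eq:main} then follows from Lemma~\ref{lem:cut}. Applying
Eq.~\eqref{eq:goal} to one fixed generic pair with $\chi=2$ also gives
$n(A)\ge\Gamma(A)/C$, which completes Theorem~\ref{thm:mera}.

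\subsection{Networks that split into rows}\label{sec:rows}

Let $F\ket a=\chi^{-1/2}\sum_s\omega^{as}\ket s$, and let $w_0$ be $F$ followed
by copying,
\begin{equation}
w_0\ket a=\chi^{-1/2}\sum_s\omega^{as}\ket{s,s}.
\end{equation}
Fix a direction $\mu$ and call the lines parallel to $e_\mu$ \emph{rows}. A cell
meets $2^{D-1}$ rows, in two sites each. Let $w$ apply $w_0$ on each of these
rows. The $b$ inputs of $w$ feed $b$ of the rows, and any other rows are fed
with $\ket0$. Let $u$ apply a two-site unitary $u_0$ on each row. Along a row,
$w_0$ then creates the pairs $(2j,2j+1)$, and $u_0$ acts on the pairs
$(2j+1,2j+2)$. These admissible tensors, with two choices of $u_0$, will be our
examples.

\subsection{The shortest length scale}

\begin{lemma}\label{lem:uv}
For generic $(u,w)$ there is $c_0>0$ such that $S_\infty(A)\ge c_0|\partial A|$
for all $T\ge5$, all top tensors and all $A$.
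\end{lemma}

\begin{proof}
Given a boundary edge $(x,y)$, form the block of all gates in layers $1$ and $2$
whose physical shadows lie in $Q(x,10)$. Every successor of such a gate is again
in the block. The block can therefore be applied last, and all its outputs are
physical sites. We exhibit tensors for which its range contains no nonzero
product vector between $A$ and $B$.

Use the tensors of Sec.~\ref{sec:rows}, with $u_0$ the change to the Bell basis
that satisfies
\[
u_0(Z\otimes1)u_0^\dagger=X\otimes X,\qquad
u_0(1\otimes Z)u_0^\dagger=Z\otimes Z^{-1}.
\]
The output of $w_0$ is fixed by $Z\otimes Z^{-1}$. For any input, the output of
a layer is thus fixed by the operators
\[
g_j=Z_{2j-1}Z_{2j}^{-1}X_{2j+1}^{-1}X_{2j+2}^{-1}
\]
on each row. If a product vector is fixed by $g_j$, each of its two factors is
an eigenvector of the part of $g_j$ that acts on it. Now $g_j$ and $g_{j+1}$
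overlap only on the sites $2j+1$ and $2j+2$. If a partition separates these
sites, the parts of $g_j$ and $g_{j+1}$ on one side commute only up to the phase
$\omega^{\pm1}$, and have no common eigenvector. Therefore:

$(*)$ The output of a layer is never a product across a partition that splits a
pair acted on by $u_0$.

Suppose first that the $u$-cell of $x$ or that of $y$ contains both colours. It
then contains a boundary edge. Choose $\mu$ along that edge and apply $(*)$.

Otherwise the two cells are distinct, each has one colour, and their colours
differ. Choose $\mu$ along $(x,y)$. The rows through the two cells have all
transverse parities, so at least one of them is fed by a branch of scale $1$. On
that row the cells are $(2j-1,2j)$ and $(2j+1,2j+2)$ for some $j$. A product
vector fixed by $g_j$ is an eigenvector of $Z_{2j-1}Z_{2j}^{-1}$. Undoing layer
$1$, we find that the vector at scale $1$ is an eigenvector of $F^\dagger ZF$ on
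site $j$ of the feeding row. This operator has simple spectrum, so that site
factors out. This contradicts $(*)$ for layer $2$.

Shadows of gates in these two layers have diameter at most $9$, so all gates
used in the argument belong to the block. There are finitely many blocks and
colourings. By Lemmas~\ref{lem:generic} and \ref{lem:rank}(i), all of them are
generically entangling. Choose at least $|\partial A|/C$ boundary edges with
disjoint cubes $Q(x,10)$ and apply Lemma~\ref{lem:E}.
\end{proof}

If $b<2^{D-1}$, then $\Gamma(A)\le|\partial A|/(1-\theta)$. So
Lemma~\ref{lem:uv} proves Theorem~\ref{thm:mera} in this case.

\section{Logarithmic violations of the boundary law}\label{sec:log}

Now let $b=2^{D-1}$, so that $\theta=1$ and all scales matter. We group the
layers into \emph{slabs} of $k=3p+1$ layers, where the integer $p\geq1$ will be
fixed in terms of $D$. Put $\ell=2^k$. The slabs lead from scale $z+k$ to scale
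$z$, for
\[
z\in\mathcal Z=\{0,k,2k,\dots\}\cap[0,T-k-4].
\]
Thus $\cL_z$ has side at least $16\ell$. Within a slab, shadows and colours
refer to its bottom scale $z$. Until $p$ is fixed, the constants $C$ do not
depend on it.

\subsection{Monotone cubes and defects}

Call a cube in $\cL_z$ \emph{monotone} if the colour changes at most once along
each line inside it. By induction on the dimension of its faces, a monotone cube
whose corners all have the same colour has that colour throughout.

A \emph{defect} is a pair $(x,\mu)$ such that the colour changes at least twice
along the path $x,x+e_\mu,\dots,x+16\ell e_\mu$. A cube of diameter at most
$12\ell$ that is not monotone contains the starting point $x$ of a defect. Let
$\delta_z$ be the number of defects at scale $z$.

However rough $A$ is, its physical boundary controls the defects of all scales
together. The idea of summing the failure of monotonicity over scales comes from
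the quantitative differentiation of Cheeger, Kleiner and Naor \cite{CKN}.

\begin{lemma}\label{lem:defects}
$\sum_{z\in\mathcal Z}b^z\,\mathbb E\delta_z\le8\ell(k+4)\,|\partial A|$.
\end{lemma}

\begin{proof}
The paths above contain $16\ell N_z$ colour changes in total. The ends of a path
differ exactly when it contains an odd number of changes. So at most
$16\ell N_z-2\delta_z$ paths have differently coloured ends. The expected number
of such paths is $2^{-zD}\sum_\mu\Delta(2^{z+k+4}e_\mu)=16\ell\,b^{-z}q_{z+k+4}$.
With Eq.~\eqref{eq:mean} this gives
$b^z\,\mathbb E\delta_z\le8\ell\,(q_z-q_{z+k+4})$. The right side is
nonnegative, and its sum over all $z\ge0$ is at most $8\ell(k+4)q_0$.
\end{proof}

\subsection{Blocks with few unmarked wires}\label{sec:blocks}

We \emph{mark} a site $x\in\cL_z$ with $A$ if all of $Q(x,2)$ has colour $A$,
and likewise for $B$. The other sites are \emph{unmarked}. Sites with opposite
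marks are never adjacent. A wire of the slab is marked $A$ or $B$ if every site
of its shadow has that mark. So a wire is unmarked exactly when its shadow
contains an unmarked site.

Call a boundary edge $(x,x+e_\nu)$ of $\cL_z$ \emph{regular} if $Q(x,6\ell)$ is
monotone. Fix such an edge, a branch of scale $z$, and a radius
$r\in\{\ell+1,\dots,2\ell\}$. Let $U$ be the set of unmarked sites of that
branch in $Q(x,r)$. The associated \emph{block} consists of all gates of the
slab whose shadows meet $U$.

The block contains every predecessor of its gates within the slab. Its inputs
$\sI$ are therefore unmarked wires at the top of the slab. Let $\sL$, $\sR$ and
$\sM$ be its outputs that are marked $A$, marked $B$ and unmarked. We write
$|\sI|$ and $|\sM|$ for numbers of wires. All shadows in the block lie in
$Q(x,5\ell)$.

\begin{lemma}\label{lem:count}
\emph{(i)} The radius can be chosen so that $|\sI|,|\sM|\le C\ell^{D-1}$.

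\emph{(ii)} For some direction $\mu$, at least $\ell^{D-1}/C$ lines parallel to
$e_\mu$ change colour inside $Q(x,\ell)$.
\end{lemma}

\begin{proof}
(i) Let $0\le i\le k$, and suppose that $C_i(j)$ contains an unmarked site
$y\in Q(x,2\ell)$. By Eq.~\eqref{eq:shadow}, the cube $2^i(j+[-2,2]^D)$ contains
$Q(y,2)$, and hence both colours. It lies in $Q(x,6\ell)$, so it is monotone,
and two adjacent corners must differ. The cube thus contains a colour change on
a line through points of $2^i\mathbb Z^D$.

At most $C(\ell/2^i)^{D-1}$ such lines meet $Q(x,6\ell)$. Each has at most one
colour change there, and each change lies in at most $5^D$ of the cubes. There
are therefore at most $C(\ell/2^i)^{D-1}$ such positions $j$. Each occurs in
$b^i=2^{i(D-1)}$ branches. It follows that $|U|$ and $|\sI|$ are at most
$C\ell^{D-1}$. The same bound holds for the number of gates in each layer of the
largest block, the one with $r=2\ell$.

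An unmarked output is either a site of $U$, or has a shadow that misses $U$ and
so contains an unmarked site outside $Q(x,r)$. In the second case the shadow of
the gate that emits it meets both $Q(x,r)$ and its complement. A gate in the
$i$th layer from the bottom has a shadow of diameter less than $3\cdot2^i$, so
this happens for at most $3\cdot2^i$ radii. Averaged over the $\ell$ radii, the
number of such gates is at most
\[
\sum_{i=1}^kC\ell^{D-1}\,\frac{3\cdot2^i}{\ell}\le6C\ell^{D-1}.
\]
Each has $2^D$ outputs, so some radius gives the bound on $|\sM|$.

(ii) In a monotone cube, every site shares its colour with all sites on at least
one of its two sides, along each line through it. Start from either end of the
given edge. Move up to $\ell-1$ steps to such a side in direction $1$, then in
direction $2$, and so on. This produces $\ell^D$ distinct sites of each colour
in $Q(x,\ell)$.

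Join each of these $A$-sites to each of these $B$-sites by the path that
corrects the coordinates in order. Each of the $\ell^{2D}$ paths contains a
boundary edge, and no edge lies on more than $(3\ell)^{D+1}$ paths. So
$Q(x,\ell)$ contains at least $\ell^{D-1}/(3^{D+1}D)$ parallel boundary edges.
By monotonicity they lie on different lines.
\end{proof}

We fix $r$ as in (i). The bounds in (i) carry no factor of $k$. We show next
that the entanglement created by the block does.

\subsection{A solvable strip}\label{sec:strip}

Consider $k$ layers of the one-dimensional MERA with isometry $w_0$ and with
$u_0$ the swap. The \emph{strip} above three bottom sites $m-1,m,m+1$ consists
of the gates whose shadows meet these sites. It carries three adjacent wires
from each layer to the next.

One layer of the strip acts on three sites $j-1,j,j+1$. After the swaps, the two
outputs of $w_0$ for these sites are at
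\[
(2j-2,\;2j),\qquad(2j-1,\;2j+2),\qquad(2j+1,\;2j+3),
\]
respectively. The next three sites are either $2j-1,2j,2j+1$ or $2j,2j+1,2j+2$.
In both cases one member of each pair stays in the strip and the other is
emitted. The left site always emits to the left, and the right site to the
right. The middle site either emits to the right and becomes the next left site,
or emits to the left and becomes the next right site.

The strip is therefore a product of three \emph{threads}, each acting as
\begin{equation}
\ket a\mapsto\chi^{-k/2}\sum_{s_1,\dots,s_k}
\omega^{as_1+s_1s_2+\dots+s_{k-1}s_k}\,\ket{s_1,\dots,s_k}\ket{s_k}.
\label{eq:thread}
\end{equation}
Here $s_i$ is emitted at step $i$, counted from the top, and the last factor is
one of the three bottom sites. The thread that is in the middle at step $i$
emits $s_i$ and $s_{i+1}$ to opposite sides. Select this pair of wires for each
of the $p$ steps $i=2,5,\dots,3p-1$.

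Now apply $N$ such strips to an arbitrary nonzero vector, which may involve
further wires. Divide all wires between two parties, so that the left and right
emissions of each strip go to different parties. Choose a basis configuration
with nonzero amplitude, and project every unselected wire onto its value in that
configuration. This cannot increase the Schmidt rank.

The projection fixes $s_1,s_4,\dots,s_k$ in every thread. By
Eq.~\eqref{eq:thread}, the input then enters only through a nonzero overall
factor, and different selected pairs decouple. Each pair is left in the state
$\sum_{s,s'}\omega^{ss'}\ket{s,s'}$, up to phases on single wires. This state
has Schmidt rank $\chi$. Hence, \emph{for every input, the Schmidt rank between
the parties is at least $\chi^{pN}$.}

\subsection{The blocks are generically entangling}

\begin{lemma}\label{lem:blocks}
There is $p=p(D)$ such that, for generic $(u,w)$, all blocks of
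Sec.~\ref{sec:blocks} are entangling, with a common $\gamma>0$.
\end{lemma}

\begin{proof}
Given a block, take the direction $\mu$ and the $N\ge\ell^{D-1}/C$ lines of
Lemma~\ref{lem:count}(ii). Use the tensors of Sec.~\ref{sec:rows} with $u_0$ the
swap. Since $b=2^{D-1}$, every row is fed by exactly one row of the scale above.
The slab thus splits into one-dimensional MERA circuits, one for each bottom
row, and each gate splits into factors that belong to these circuits.

On each of the $N$ chosen rows the colour changes between two sites $m$ and
$m+1$. The sites $m-1,m,m+1$ are unmarked and lie in $Q(x,\ell+1)$, so they
belong to $U$. The strip above them is therefore part of the block.

Apply the block to $v\neq0$ in three stages: first its factors on all other
rows, then the $N$ strips, and finally its remaining factors on the chosen rows.
After the second stage, the one-dimensional shadow of every wire on a chosen row
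lies on one side of the colour change. Assign the wire to the party $A$ or $B$
given by the colour of that side. Each factor of the third stage acts within one
party, which keeps its outputs. For marked outputs this assignment agrees with
the marks. On the other rows, assign marked outputs according to their marks and
unmarked ones arbitrarily.

By Sec.~\ref{sec:strip}, the Schmidt rank between the parties is at least
$\chi^{pN}$ after the second stage. The third stage preserves it. Moving all of
$\sM$ to the side of $\sR$ lowers it by at most a factor $\chi^{|\sM|}$. The
condition of Lemma~\ref{lem:rank}(ii) thus holds if
\[
pN>|\sI|+2|\sM| .
\]
By Lemma~\ref{lem:count}, this is true for some $p$ that depends only on $D$.

With $p$ fixed, a block and the marks of its outputs are determined by $r$, by
$x$ modulo $\ell$, and by the colouring of $Q(x,6\ell)$. There are finitely many
possibilities, and Lemma~\ref{lem:generic} applies to each.
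\end{proof}

\subsection{Summing over length scales}

Fix this $p$, so that $\ell$ may now be absorbed into $C$. Let $(u,w)$ satisfy
Lemmas~\ref{lem:uv} and \ref{lem:blocks}. Let $\cE_z$ be the value of $\cE$, in
the state of all branches at scale $z$, between the sites marked $A$ and those
marked $B$ according to $\sigma_z$. We follow $\cE$ through a slab in three
steps.

\emph{Changing the marks.} At the top of the slab, replace the marks defined by
$\sigma_{z+k}$ with those defined by shadows. Suppose that $j$ is marked
according to $\sigma_{z+k}$. By Eq.~\eqref{eq:sample}, all corners of the cube
$\ell j+\tau+[-2\ell,2\ell]^D$ in $\cL_z$ have the colour of this mark. This
cube contains $Q(y,2)$ for every $y\in C_k(j)$. If it is monotone, $j$ therefore
keeps its mark. If not, it contains the starting point of a defect, and each
point lies in at most $5^D$ such cubes. So at most $5^Db^{z+k}\delta_z$ wires
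lose their marks. By Lemma~\ref{lem:E}(b,c), $\cE$ drops by at most
$Cb^z\delta_z\log\chi$.

\emph{Applying the blocks.} At most $C\delta_z$ boundary edges fail to be
regular. We can thus choose at least $N_z/C-C\delta_z$ regular edges with
disjoint cubes $Q(x,6\ell)$. Each gives a block in each of the $b^z$ branches.
These blocks are disjoint and can be applied before all other gates of the slab.
Their inputs are unmarked, so by Lemma~\ref{lem:E}(d) each raises $\cE$ by at
least $\gamma$.

\emph{Applying the other gates.} The inputs of a gate have the same shadow as
the gate. Either they carry a common mark, which all outputs inherit, or they
are all unmarked. In the first case the gate acts within one party. In the
second it leaves the state of the marked wires unchanged and may supply new
ones. By Lemma~\ref{lem:E}(b), $\cE$ does not decrease.

Altogether,
\begin{equation}
\cE_z\ge\cE_{z+k}+b^z(c_1N_z-c_2\delta_z),
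\end{equation}
where $c_1,c_2>0$ do not depend on $z$, $T$, $t$, $A$ or the top tensor.
Lemma~\ref{lem:E}(a,b) gives $S_\infty(A)\ge\cE_0$ and $\cE_z\ge0$. Sum over
$z\in\mathcal Z$ and average over $t$. Equation~\eqref{eq:mean} and
Lemma~\ref{lem:defects} yield
\[
S_\infty(A)\ge c_1\sum_{z\in\mathcal Z}q_z-8\ell(k+4)\,c_2\,|\partial A| .
\]
Since $q_z$ is nonincreasing and vanishes for $z\ge T$, we have
$k\sum_{z\in\mathcal Z}q_z\ge\Gamma(A)-(k+3)|\partial A|$. Hence
$S_\infty(A)\ge(c_1/k)\,\Gamma(A)-c_3|\partial A|$ for a constant $c_3$.
Finally, $|\partial A|\le S_\infty(A)/c_0$ by Lemma~\ref{lem:uv}, so
\[
(1+c_3/c_0)\,S_\infty(A)\ge(c_1/k)\,\Gamma(A).
\]
This is Eq.~\eqref{eq:goal}, and Theorem~\ref{thm:mera} is proved. \qed

\section{Discussion}\label{sec:discussion}

For the networks considered here, geometry fixes the generic entropy of every
region up to a constant factor, at every bond dimension. In the MERA the entropy
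is, up to such a factor, a sum over pairs of sites. Representations of this kind
were studied as approximations in Ref.~\onlinecite{Links}.

\subsection{Scaling for hypercubic blocks}

Let $A$ be a cube of side $2\le L\le2^{T-1}$, at any position. Then
$q_z=2DL^{D-1}\min(1,L/2^z)$ for $z<T$. For generic tensors and all $\alpha$,
Theorem~\ref{thm:mera} and Lemma~\ref{lem:cut} give
\begin{equation}
S_\alpha(A)=
\begin{cases}
\Theta(L^{D-1}),&b<2^{D-1},\\
\Theta(L^{D-1}\log L),&b=2^{D-1}.
\end{cases}\label{eq:cubes}
\end{equation}
The constants are independent of $T$. The bounds on the rank and the norm of
$\rho_A$ therefore pass to every limit point as $T\to\infty$, and
Eq.~\eqref{eq:cubes} also holds on the infinite lattice. This confirms the
generic scaling expected in Refs.~\onlinecite{EV,EVscaling} for these branching
ratios.

\subsection{Approximation by MPS and PEPS}

A one-dimensional MERA can be rewritten as an MPS whose bond dimension is
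exponential in the number of layers \cite{EV}. An ordinary MERA in $D>1$ is a
PEPS of bounded bond dimension \cite{BKE}. Our bound on the min-entropy shows
that the exponential growth in the first statement is generically necessary, and
that the second statement generically fails for $b=2^{D-1}$. Both conclusions
hold even for approximate conversions.

To see this, let $\Psi$ be a generic state with $b=2^{D-1}$, and let $A$ be a
cube of side $L=2^{T-1}$. Let $\Phi$ be any normalized MPS or PEPS of bond
dimension $\chi'$ on the same lattice, homogeneous or not. Its Schmidt rank is
at most $(\chi')^{|\partial A|}$, so
\begin{equation}
|\langle\Phi|\Psi\rangle|^2\le(\chi')^{|\partial A|}\,2^{-S_\infty(A)}
\le\left(\chi'/L^{a}\right)^{2DL^{D-1}}
\end{equation}
for some $a=a(u,w)>0$. Any fixed fidelity thus requires $\chi'=\Omega(L^a)$.

\subsection{Limitations}

Some tensors must be excluded. For $D=1$ and $u=1$ the MERA is a tree, and a
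suitably placed half chain has entropy at most $\log\chi$. The constant $c$
depends on the tensors, and the proof gives no useful numerical value for it.

We have not treated branching ratios $b>2^{D-1}$. There a block has too many
inputs for Lemma~\ref{lem:rank}(ii) to be applied as above. Nor have we treated
PEPS with $d<2^D$, or MERA schemes other than the binary one.
Lemmas~\ref{lem:E}--\ref{lem:generic} apply to these networks too, but other
solvable examples would be needed. Finally, our results concern entropy only,
and leave the geodesic picture of correlations in Ref.~\onlinecite{EV}
unchanged.

\end{document}
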